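\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large Automorphism groups and orbit maps of finitely generated
vertex operator algebras}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dong and Griess that a finitely
generated vertex operator algebra has a linear algebraic group as its
automorphism group. The orbit maps of the group are polynomial, so its
Zariski closure again acts by automorphisms. The argument uses neither a
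presentation of the algebra nor any vertex operator identity.
\end{abstract}

\section{Introduction}

A symmetry of a vertex operator algebra (VOA) is a linear map of a space,
usually of infinite dimension, which satisfies infinitely many conditions.
Finite generation is enough to bring these symmetries within the theory of
algebraic groups.

\begin{de}
Let $V=\bigoplus_{m\in\Z}V_m$ be a VOA over $\C$, with vacuum $\vac$,
Virasoro element $\omega$ and products $u_nv$, $n\in\Z$. An
{\it endomorphism} of $V$ is a linear map $h:V\to V$ such that
\[
h\vac=\vac,\qquad h\omega=\omega,\qquad h(u_nv)=(hu)_n(hv)
\]
for all $u,v\in V$ and $n\in\Z$. The bijective endomorphisms form the
{\it automorphism group} $\Aut(V)$. A {\it subalgebra} is a subspace which
contains $\vac$ and $\omega$ and is closed under all the products. A subset
{\it generates} $V$ if it lies in no proper subalgebra, and $V$ is
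{\it finitely generated} if some finite subset generates it.
\end{de}

As usual, each $V_m$ is finite dimensional and $V_m=0$ for $m\ll0$.
Endomorphisms commute with $L(0)=\omega_1$, so they preserve each $V_m$.

The group $\Aut(V)$ was first computed in particular cases, among them the
moonshine VOA [FLM] and the lattice VOAs [DN]. Dong and Griess
[DG, Theorem 2.4] then proved a general theorem: if $U=\bigoplus_{m\le N}V_m$
generates $V$, restriction to $U$ identifies $\Aut(V)$ with an algebraic
subgroup of $\GL(U)$. Their theorem applies to rational VOAs by [DZ], and it
underlies Han's recent description of the identity component of $\Aut(V)$
for simple, rational, $C_2$-cofinite $V$ of CFT type [Ha].

The proofs known to us all begin with a linear map of $U$ and ask when it
extends to $V$. Dong and Griess define a candidate extension on a basis of
monomials $u^1_{i_1}\cdots u^s_{i_s}u^0$ and impose equations on it. They
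show that the solutions form a group and, by an induction using the Jacobi
identity, that they are automorphisms. This argument is adapted to other base
rings in [MGP, Theorem 3.7]. Carnahan and Kobayashi [CK, Lemma 1.1.8] give a
brief variant, with equations for the linear relations among the monomials.
They state that these equations suffice; checking this on a product of two
arbitrary vectors is the step for which [DG] needs the Jacobi identity.

The closest earlier work is that of Gannon, Mader and Pianzola [GMP], who
avoid vertex operator identities. They construct a free algebra with one
product for each integer, lift $\GL(U)$ to it, and describe the automorphisms
by means of the stabilizer of the ideal of relations of $V$. They then obtain
equations for this stabilizer from an induction on words and a basis adapted
to the ideal.

Our proof begins instead with the automorphisms, for which there is nothing
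to extend. The vectors $v$ such that $gv$ is a polynomial in $g|_U$, for
$g\in\Aut(V)$, form a subalgebra, so every vector has this property. The
identities which define an endomorphism therefore pass to the Zariski closure
of $\Aut(V)$, and the group is closed. Monomials, the free algebra, the ideal
of relations and the defining equations all drop out.

The tools are classical. Passing identities from a group to its closure is a
basic device for algebraic groups (cf.\ [B, Chapter I]). The polynomial
dependence of a word on its letters is used in all the proofs above. For
algebraic structures on groups of automorphisms in other settings, see [Ho]
and [FK, Section 13]. What we contribute is the proof of the Dong--Griess
theorem by density.

The whole proof is Lemma \ref{orbit} and Theorem \ref{main} in Section 2. At
the end of that section we match our group with the one defined by equations
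in [DG]. In Section 3 we show that the same subalgebra argument gives the
statement for group schemes over a commutative ring. Section 4 illustrates
both arguments with the Heisenberg VOA.

\section{Automorphism groups}

Let $V$ be a finitely generated VOA and put $G=\Aut(V)$. Fix a finite
dimensional $G$-stable subspace $U$ which generates $V$, for instance
$\bigoplus_{m\le N}V_m$ with $N$ large. Two endomorphisms which agree on $U$
are equal, because the vectors on which they agree form a subalgebra. So we
may regard $G$ as a subgroup of $\GL(U)$. Let $X$ be its Zariski closure in
$\GL(U)$.

Call a map $X\to V$ {\it polynomial} if it is a finite sum
$x\mapsto\sum_ip_i(x)v^i$, where $v^i\in V$ and the $p_i$ are polynomials in
the matrix entries of $x$.

\begin{lem}\label{orbit}
For each $v\in V$, the orbit map $G\to V$, $g\mapsto gv$, extends uniquely to
a polynomial map $X\to V$, which we write $x\mapsto x\cdot v$.
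\end{lem}

\begin{proof}
Write the difference of two extensions as $\sum_ip_i(x)v^i$ with the $v^i$
linearly independent. The $p_i$ vanish on $G$, hence on $X$. This proves
uniqueness.

The vectors $v$ for which an extension exists form a subspace $W$. It
contains $\vac$, $\omega$ and every $u\in U$, with
\begin{equation}\label{gens}
x\cdot\vac=\vac,\qquad x\cdot\omega=\omega,\qquad x\cdot u=xu.
\end{equation}
Let $v,w\in W$, say $x\cdot v=\sum_ip_i(x)v^i$ and
$x\cdot w=\sum_jq_j(x)w^j$. The map
\[
x\mapsto(x\cdot v)_n(x\cdot w)=\sum_{i,j}p_i(x)q_j(x)\,v^i_nw^j
\]
is polynomial, and its value at $g\in G$ is $(gv)_n(gw)=g(v_nw)$. Hence
$v_nw\in W$, with
\begin{equation}\label{prod}
x\cdot(v_nw)=(x\cdot v)_n(x\cdot w).
\end{equation}
Thus $W$ is a subalgebra containing $U$, and $W=V$.
\end{proof}

\begin{thm}\label{main}
We have $G=X$. That is, restriction to $U$ is an isomorphism from $\Aut(V)$
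onto a Zariski closed subgroup of $\GL(U)$. In particular, $\Aut(V)$ is a
linear algebraic group.
\end{thm}

\begin{proof}
Let $x\in X$. The map $v\mapsto x\cdot v$ is linear, by the uniqueness in
Lemma \ref{orbit}. By (\ref{gens}) and (\ref{prod}) it is an endomorphism of
$V$ which extends $x$. Inversion is a homeomorphism of $\GL(U)$ preserving
$G$, so $x^{-1}$ also lies in $X$ and also extends to an endomorphism. The two
composites of these endomorphisms are the identity on $U$, hence on $V$.
Therefore $x\in G$.
\end{proof}

This completes the proof of the Dong--Griess theorem. The rest of the paper
consists of complements.

\begin{coro}
The group $G$ acts rationally on every finite dimensional $G$-stable subspace
of $V$, in particular on each $V_m$. Its structure as an algebraic group does
not depend on $U$.
\end{coro}

\begin{proof}
By Lemma \ref{orbit}, the matrix entries of $g$ on such a subspace are
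polynomials in those of $g|_U$. For two choices of $U$, this says that the
identity map of $G$ is a morphism in both directions.
\end{proof}

\begin{rem}
The axioms of a VOA served only to supply $U$. The same proof applies over
any field to a vector space with any family of multilinear operations and
distinguished vectors. It shows that the automorphisms which stabilize a
finite dimensional generating subspace $U$ form a closed subgroup of $\GL(U)$.
\end{rem}

\begin{rem}
In [DG] the image of $G$ is called $G_U$ and is defined by equations. We
check that it is the group of Theorem \ref{main}, so that
[DG, Theorem 2.4] is recovered as stated. As there, let $U$ contain $\vac$ and
$\omega$, and fix a basis of $V$ consisting of monomials
$u^1_{i_1}\cdots u^s_{i_s}u^0$ with $s\ge0$ and $u^j\in U$. For $x\in\GL(U)$,
define a linear map $e(x)$ of $V$ by requiring
\begin{equation}\label{mon}
e(x)\bigl(u^1_{i_1}\cdots u^s_{i_s}u^0\bigr)
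=(xu^1)_{i_1}\cdots(xu^s)_{i_s}(xu^0)
\end{equation}
for the basis monomials. Then $G_U$ is the set of $x$ fixing $\vac$ and
$\omega$ such that (\ref{mon}) holds for all monomials and $e(x^{-1})$ is
inverse to $e(x)$.

If $g\in G$, then $e(g|_U)=g$, so $g|_U\in G_U$. Conversely, let $x\in G_U$
and $h=e(x)$. By (\ref{mon}), $h$ extends $x$, and $U$ lies in the subspace of
those $a\in V$ with $h\circ a_n=(ha)_n\circ h$ for all $n$. If $a$ and $b$ lie
in this subspace, the iterate formula (cf.\ [LL, Section 3.1])
\[
(a_kb)_n=\sum_{i\ge0}(-1)^i\binom{k}{i}
\bigl(a_{k-i}b_{n+i}-(-1)^kb_{k+n-i}a_i\bigr)
\]
gives $h\circ(a_kb)_n=((ha)_k(hb))_n\circ h=(h(a_kb))_n\circ h$. So the
subspace is all of $V$, and $h\in G$. Thus $G_U=X$, and $e$ is inverse to
restriction. This computation is a condensed form of [DG, Lemma 2.3]. It is
needed only to identify these particular equations.
\end{rem}

\section{Group schemes}

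Over a general ring, the automorphisms need not be dense in the automorphism
group scheme. The subalgebra argument of Lemma \ref{orbit} still works if we
apply it to the universal endomorphism, the commutative counterpart of
Manin's universal coaction [Man].

Let $R$ be a commutative ring, and take tensor products and duals over $R$.
Let $V=\bigoplus_{m\in\Z}V_m$ be a graded vertex algebra over $R$ in which
each $V_m$ is a finitely generated projective module. In this section
endomorphisms are required to preserve the grading, and all conditions on
$\omega$ are omitted if no Virasoro element is given. For a commutative
$R$-algebra $S$, let $\mathbf{E}(S)$ and $\mathbf{G}(S)$ be the sets of
endomorphisms and of automorphisms of $V\otimes S$ over $S$.

The next result is stated in [CK, Lemma 1.1.8]. It contains
[GMP, Theorem 9], where either $R$ is noetherian or the $V_m$ are free.

\begin{thm}\label{scheme}
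Suppose that $V$ is generated by a sum $U$ of finitely many of the $V_m$.
Then restriction $\mathbf{G}\to\mathbf{GL}(U)$ is a closed immersion. Hence
$\mathbf{G}$ is an affine group scheme of finite type over $R$.
\end{thm}

\begin{proof}
A graded $S$-linear map $h$ of $V\otimes S$ is given by its
{\it coefficients} $(\phi\otimes1)(hv)$, where $v\in V_m$ and
$\phi\in V_m^*$. Such maps are therefore represented by
$\Sym\bigl(\bigoplus_mV_m^*\otimes V_m\bigr)$. The conditions for $h$ to be an
endomorphism are linear and quadratic equations in the coefficients. So
$\mathbf{E}$ is represented by a quotient $A$ of this algebra, and $A$ is
generated by the coefficients of the universal endomorphism
$\rho:V\to V\otimes A$.

Let $B\subseteq A$ be the $R$-subalgebra generated by the coefficients with
$v\in U$. As $V$ is projective, $V\otimes B$ embeds in $V\otimes A$. It is a
subalgebra, and expansion in dual bases of the $V_m$ shows that it contains
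$\rho(U)$. Thus $\rho^{-1}(V\otimes B)$ is a subalgebra of $V$ containing $U$,
and it equals $V$. Every coefficient of $\rho$ then lies in $B$, so $B=A$.
This says that $\Sym(U^*\otimes U)\to A$ is onto, that is, restriction from
$\mathbf{E}$ to the scheme of linear maps of $U$ is a closed immersion.

If $h\in\mathbf{E}(S)$ is invertible on $U\otimes S$, its image is a
subalgebra containing $U\otimes S$, so $h$ maps each $V_m\otimes S$ onto
itself. A surjective endomorphism of a finitely generated module over a
commutative ring is bijective [Mat, Theorem 2.4], so $h\in\mathbf{G}(S)$.
Hence $\mathbf{G}$ is the inverse image of $\mathbf{GL}(U)$ in $\mathbf{E}$.
The theorem follows because closed immersions are stable under base change.
\end{proof}

\section{Example}

The following example shows how a relation in $V$ is absorbed by working on
$X$, and why Section 3 uses the universal endomorphism.

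\begin{ex}
Let $V=\C[\alpha(-1),\alpha(-2),\dots]$ be the Heisenberg VOA of rank one
[FLM]. It is generated by $U=V_1=\C\alpha$, where $\alpha=\alpha(-1)\vac$ and
$\alpha_1\alpha=\vac$. An endomorphism sends $\alpha$ to $t\alpha$ with
$t^2=1$. Conversely, the products respect the parity of polynomials, so for
such $t$ we get an automorphism by multiplying the odd polynomials by $t$.
Thus $G=\{\pm1\}$ inside $\GL(U)=\C^\times$.

The proof of Lemma \ref{orbit} offers two formulas for $t\cdot\vac$. One is
the constant $\vac$, and the other is $(t\alpha)_1(t\alpha)=t^2\vac$. They
differ on $\GL(U)$, and an approach through extensions must impose their
equality as an equation. On $X$ they agree automatically, since they agree on
$G$.

The same polynomial algebra is a graded vertex algebra over any commutative
ring $R$, and the same computation gives $A=R[t]/(t^2-1)$ in the proof of
Theorem \ref{scheme}. If $R$ is a field of characteristic $2$, then
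$\mathbf{G}(R)$ is trivial, although $\mathbf{G}$ is the nontrivial group
scheme $\mu_2$.
\end{ex}

\end{document}
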